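\documentclass[letterpaper,11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\title{Convexity of the Beveridgean Phillips Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This paper determines which matching functions make the Beveridgean Phillips curve convex. \citet{MS26} prove convexity for the symmetric Cobb-Douglas matching function. We show that in their model, inflation is convex in unemployment for all parameter values if and only if the marginal rate of substitution between jobseekers and vacancies is convex in the job-finding rate. The condition holds for all the Cobb-Douglas, constant-elasticity-of-substitution, and urn-ball functions that the model admits, and for a broad class of multiple-application matching functions. In these cases inflation is convex in tightness too. The condition cannot be dropped: some matching functions arbitrarily close to the symmetric Cobb-Douglas meet every assumption of the model, yet make the Phillips curve strictly concave at full employment. One asymmetry does hold for every matching function: beyond an explicit and sharp threshold, a negative unemployment gap raises inflation more than an equal positive gap lowers it. Finally, with Cobb-Douglas, constant-elasticity-of-substitution, or urn-ball matching, the slump at the zero lower bound is unique at any degree of price rigidity.
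\end{abstract}

\section{Introduction}\label{s:introduction}

US inflation reacts much more to unemployment in a tight labor market than in a slack one \citep{BD17,STW25,BE23}. \citet{MS26} account for this pattern with a matching model in which prices are set through directed search \citep{M97} and are costly to adjust \citep{R82}. Their Phillips curve, which they call Beveridgean, is convex although no constraint prevents wages from falling. Convexity is not a general feature of sticky prices: canonical price-setting frictions can produce a concave curve \citep{K24}.

The convexity is proved, however, for a single technology. Proposition~1 of \citet{MS26} assumes the symmetric Cobb-Douglas matching function, $m(U,V)=\mu\sqrt{UV}$. It shows that inflation is then strictly convex in unemployment, and strictly decreasing near the full-employment rate of unemployment (FERU). Other matching functions, including the one that the authors calibrate, are left to numerical work. We know of no more general result. The gap matters because the form of the matching function is known to affect the nonlinearity and volatility of unemployment \citep{BRT22,R23}.

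To close the gap, we give necessary and sufficient conditions for convexity. They all involve the marginal rate of substitution (MRS) between jobseekers and vacancies in the matching function. The Phillips curve is convex in unemployment for all recruiting costs and job-separation rates exactly when the MRS is convex in the job-finding rate. It is convex in tightness exactly when the MRS is convex in tightness. We also obtain the exact condition at a given job-separation rate, both for the entire curve and for the branch below the FERU.

The usual matching functions pass all of these tests. They include every Cobb-Douglas function, every constant-elasticity-of-substitution (CES) function admitted by the model, and both urn-ball functions. They also include the multiple-application function of \citet{AGV03}, and the network functions of \citet{AB26} when the number of applications has a log-concave or negative binomial distribution. In addition, inflation is nearly linear in tightness in the calibration of \citet{MS26} only because matching is Cobb-Douglas there. With CES matching, the model delivers the steepening in tightness reported by \citet{BE23}.

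One might hope that the Phillips curve is convex under the assumptions of the model alone, since these assumptions make the Beveridge curve convex. This is false. The curvature of the Phillips curve depends on the third derivative of the Beveridge curve, which the assumptions leave free. We construct explicit matching functions, as close as desired to the symmetric Cobb-Douglas, for which the FERU is 4\% and the Phillips curve is strictly concave there.

A weaker asymmetry survives without any added assumption. Once the unemployment gap is large enough, overheating raises inflation more than the same amount of slack lowers it. We compute the smallest gap at which this is guaranteed for every matching function. Under the US calibration, it is about 1.3 percentage points.

The same calculations apply to monetary policy. With Cobb-Douglas, CES, or urn-ball matching, the curve along which the central bank moves the economy is also convex. And the slump at the zero lower bound, which \citet{MS26} show to be unique when prices are rigid enough, is unique at any degree of rigidity.

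\section{Phillips curve with a general matching function}\label{s:model}

We first recall the parts of the model of \citet{MS26} that we use. We then compute the slope and curvature of its Phillips curve.

\subsection{Matching market}

The matching function $m(U,V)$ has constant returns to scale in jobseekers $U$ and vacancies $V$. Tightness is $\theta=V/U$, the job-finding rate is $f(\theta)=m(1,\theta)>0$, and the vacancy-filling rate is $q(\theta)=f(\theta)/\theta$. The matching elasticity is $\eta(\theta)=1-\theta f'(\theta)/f(\theta)$.

We call the matching function \emph{admissible} if $f$ is three times continuously differentiable on $(0,\infty)$ and $\eta$ is nondecreasing with values in $(0,1)$. These are the assumptions of \citet{MS26}, with smoothness made explicit. They imply that $f'=(1-\eta)q$ is positive and strictly decreasing, that $f\to0$ as $\theta\to0$, and that $q\to0$ as $\theta\to\infty$.

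Jobs end at rate $\lambda>0$, and a vacancy occupies $\kappa>0$ recruiters. The unemployment rate, employment rate, vacancy rate, and matching wedge are
\begin{equation}
u=\frac{\lambda}{\lambda+f},\qquad n=1-u,\qquad v=\theta u,\qquad \tau=\frac{\kappa\lambda}{q-\kappa\lambda}.
\label{e:flows}\end{equation}
The Beveridge curve is the locus of $(u,v)$ as $\theta$ spans $(0,\infty)$. With productive capacity $kh$, output is $y=khn$ and consumption is $c=y/(1+\tau)$.

The pair $(\kappa,\lambda)$ is \emph{feasible} if $q(\theta)>\kappa\lambda$ for some $\theta$. The economy then operates at $\theta\in(0,\bar\theta)$, where $q(\bar\theta)=\kappa\lambda$. Equivalently, it operates at $u\in(\bar u,1)$, where $\bar u=u(\bar\theta)$.

\subsection{Inflation}

Let $\pi^*\ge0$ be the inflation target, $\varphi>0$ the price-adjustment cost, $\delta>0$ the discount rate, and $r<\delta$ the real interest rate. The Phillips curve derived by \citet[section~6]{MS26} is
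\begin{equation}
\pi=\pi^*+\Omega\,(1-u)(z-1),\qquad z=\frac{\eta}{1-\eta}\cdot\frac{\tau}{u},\qquad \Omega=\frac{kh}{\varphi\delta(\delta-r)}>0.
\label{e:pc}\end{equation}

The ratio $z$ is strictly increasing in tightness and tends to infinity at $\bar\theta$. It tends to 0 as $\theta\to0$, because either $\eta\to0$, or else $q\to\infty$ and $\tau\to0$. So $z=1$ at a single tightness $\theta^*$. This is the efficient tightness, and $u^*=u(\theta^*)$ is the FERU.

\subsection{Marginal rate of substitution}

The MRS is the number of vacancies needed to make up for one jobseeker in the production of matches:
\begin{equation}
M(\theta)=\frac{\partial m/\partial U}{\partial m/\partial V}=\frac{f}{f'}-\theta=\frac{\theta\eta}{1-\eta}.
\label{e:mrs}\end{equation}
We describe it by the elasticity of substitution $s$ and the curvature $\rho$:
\begin{equation}
s=\frac{M}{\theta M'},\qquad \rho=\frac{MM''}{(M')^2}=1-s-\theta s'.
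\label{e:rho}\end{equation}
The last equality comes from differentiating $\theta s=M/M'$. Since $1/s=1+\theta\eta'/[\eta(1-\eta)]$, admissibility gives $0<s\le1$; see \citet{BRT22} on the link between $s$ and the cyclicality of $\eta$. Admissibility does not restrict $\rho$.

The MRS is useful because $n\tau/u=\kappa\theta(1+\tau)$ by \eqref{e:flows}. The Phillips curve can therefore be rewritten as
\begin{equation}
nz=\kappa M(1+\tau),\qquad \pi=\pi^*+\Omega\left[\kappa M(1+\tau)-n\right].
\label{e:pcm}\end{equation}

\subsection{Slope and curvature}

Two statistics summarize the role of the matching function:
\begin{equation}
E=\frac{1}{s(1-\eta)u}>1,\qquad W=E\left[\rho+\eta+2s(1-\eta)(1-u)\right].
\label{e:ew}\end{equation}
Neither depends on the recruiting cost.

\begin{lemma}\label{r:curvature}
For any admissible matching function and feasible $(\kappa,\lambda)$, on $(\bar u,1)$,
\begin{align}
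\frac{d\pi}{du}&=-\Omega\left(zE+z^2-1\right),\label{e:slope}\\
\frac{d^2\pi}{du^2}&=\frac{\Omega z}{1-u}\left[E(W+3z)+2z(z-1)\right].\label{e:curvature}
\end{align}
Moreover, along the whole Beveridge curve, $(1-u)\,d^2v/du^2=dM/dn>0$, and $W$ is the elasticity of this quantity with respect to $n$.
\end{lemma}

Appendix~\ref{a:convexity} contains the proof. The lemma shows that the Beveridge curve is always strictly convex. It also shows that the Phillips curve is strictly decreasing wherever $z\ge u$, since then $zE>1$. At the FERU, where $z=1$, it gives
\begin{equation}
\frac{d\pi}{du}=-\Omega E,\qquad \frac{d^2\pi}{du^2}=\frac{\Omega E^2}{1-u^*}\left[\rho+\eta+s(1-\eta)(2+u^*)\right].
\label{e:feru}\end{equation}

\section{Conditions for convexity}\label{s:conditions}

This section characterizes the matching functions that produce a convex Phillips curve, and checks the conditions on the functions used in the literature.

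\subsection{Necessary and sufficient conditions}

Our main result gives the exact lower bound on $\rho$ for four versions of convexity.

\begin{proposition}\label{r:main}
Consider an admissible matching function.
\begin{enumerate}
\item[(a)] Inflation is strictly convex in $u$ on $(\bar u,1)$ for all feasible $(\kappa,\lambda)$ if and only if
\[\rho\ge-\eta\quad\text{for all }\theta>0,\]
that is, if and only if the MRS is a convex function of the job-finding rate.
\item[(b)] Given $\lambda$, inflation is strictly convex in $u$ on $(\bar u,1)$ for all feasible $\kappa$ if and only if
\[\rho\ge-\eta-2s(1-\eta)(1-u)\quad\text{for all }\theta>0,\]
that is, if and only if $(1-u)\,d^2v/du^2$ is nonincreasing in $u$ along the Beveridge curve.
\item[(c)] Given $\lambda$, inflation is strictly convex in $u$ on $(\bar u,u^*]$ for all feasible $\kappa$ if and only if
\[\rho\ge-\eta-s(1-\eta)(2+u)\quad\text{for all }\theta>0.\]
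\item[(d)] Inflation is strictly convex in $\theta$ on $(0,\bar\theta)$ for all feasible $(\kappa,\lambda)$ if and only if
\[\rho\ge0\quad\text{for all }\theta>0,\]
that is, if and only if the MRS is a convex function of tightness.
\end{enumerate}
When one of these conditions fails, even weak convexity fails for some parameter values. Under condition (a), (b), or (d), there is a unique $u^\circ\in(u^*,1)$ such that inflation is strictly decreasing in $u$ on $(\bar u,u^\circ)$ and strictly increasing on $(u^\circ,1)$.
\end{proposition}

The proof is given in appendix~\ref{a:convexity}, and its idea is visible in \eqref{e:pcm}. Inflation equals the MRS, scaled by $\kappa(1+\tau)$, minus a term that is linear in unemployment. The wedge can only add convexity to a convex MRS, which gives sufficiency. When recruiting is cheap the wedge vanishes, and the Phillips curve takes the curvature of the MRS, which gives necessity.

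The conditions are nested: (d) implies (a), which implies (b), which implies (c). Condition (d) is a natural strengthening of admissibility. Admissibility requires the average slope $M/\theta$ to be nondecreasing, while (d) requires the same of the marginal slope $M'$.

\subsection{Standard matching functions}

Five families cover much of applied and theoretical work \citep{PP01,AB26}. The efficacy $\mu>0$ is arbitrary in each.
\begin{enumerate}
\item Cobb-Douglas: $m=\mu U^\sigma V^{1-\sigma}$, with $\sigma\in(0,1)$.
\item CES: $m=\mu[\sigma U^{1-1/s}+(1-\sigma)V^{1-1/s}]^{s/(s-1)}$, with $\sigma,s\in(0,1)$. CES functions with $s>1$ are not admissible.
\item Urn-ball with vacancies as urns: $m=\mu V(1-e^{-U/V})$.
\item Urn-ball with jobseekers as urns: $m=\mu U(1-e^{-V/U})$.
\item Multiple applications: each jobseeker sends a random number of applications, with probability generating function $G$ and mean $\nu\in(0,\infty)$, and
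\begin{equation}
f(\theta)=\mu\left[1-G(1-p(\theta))\right],\qquad p(\theta)=\frac{\theta}{\nu}\left(1-e^{-\nu/\theta}\right).
\label{e:network}\end{equation}
\end{enumerate}

In \eqref{e:network}, $p$ is the probability that an application yields an offer. A fixed number of applications gives the large-market function of \citet{AGV03} and \citet{ATGV04}. A mixed Poisson number gives the network function of \citet[theorem~1]{AB26}. A distribution $(g_j)$ on the nonnegative integers is log-concave if its support is an interval of integers and $g_j^2\ge g_{j-1}g_{j+1}$. Degenerate, binomial, Poisson, geometric, and uniform distributions are examples.

\begin{proposition}\label{r:standard}
The functions in families 1--4 are admissible and satisfy
\begin{equation}
\rho\ge\max\{0,\,1/2-s\}\quad\text{for all }\theta>0.
\label{e:regular}\end{equation}
The functions in family 5 are admissible and satisfy $\rho\ge0$ whenever the number of applications has a log-concave or negative binomial distribution. In all of these cases, and for all feasible $(\kappa,\lambda)$, inflation is strictly convex in $u$ on $(\bar u,1)$ and strictly convex in $\theta$ on $(0,\bar\theta)$.
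\end{proposition}

Appendix~\ref{a:standard} contains the proof. Proposition~1 of \citet{MS26} corresponds to family 1 with $\sigma=1/2$.

\subsection{Inflation and tightness}

Convexity in tightness can be slight or pronounced. At the efficient tightness, the elasticity of the slope of the Phillips curve is (appendix~\ref{a:convexity})
\begin{equation}
\theta\cdot\frac{d^2\pi/d\theta^2}{d\pi/d\theta}=\frac{\rho}{s}+3(1-\eta)u^*.
\label{e:tightness}\end{equation}

Take $\eta=0.47$ and $u^*=4.5\%$, the values calibrated by \citet{MS26}. With Cobb-Douglas matching, $\rho=0$ and the elasticity is only 0.07, which is why their curve looks linear in tightness. With CES matching, $\rho/s=1/s-1$. \citet{DRW00} set this exponent to 1.27, which raises the elasticity to 1.34. Complementarity between jobseekers and vacancies is therefore enough to make inflation markedly more responsive to tightness in booms.

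\section{Shape of the curve without added conditions}\label{s:general}

We now ask what admissibility implies by itself.

\subsection{A concave Phillips curve}

Convexity can fail at full employment, with realistic parameter values and an almost constant matching elasticity.

\begin{proposition}\label{r:counterexample}
For $\gamma\ge13$, the matching function
\[
m(U,V)=\mu\,U^{1/2-1/\gamma}\,V^{1/2+1/\gamma}\left[\frac{1+3(V/U)^\gamma}{4}\right]^{-4/(3\gamma^2)}
\]
is admissible, and $|\eta(\theta)-1/2|<1/\gamma$ for all $\theta$. With $\kappa=12/13$ and $\lambda=\mu/24$, the efficient tightness is 1, the FERU is 4\%, and the Phillips curve is strictly concave in $u$ around the FERU.
\end{proposition}

Appendix~\ref{a:general} contains the proof. The matching elasticity in the example climbs over a narrow range of tightness and then levels off. As it levels off, the MRS decelerates, and so does inflation. These functions converge to $\mu\sqrt{UV}$ as $\gamma\to\infty$. Hence no bound on the range of the matching elasticity, short of constancy, can replace the conditions of proposition~\ref{r:main}.

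\subsection{Asymmetry at large unemployment gaps}

The main economic implication of convexity is an asymmetry between booms and slumps of the same size $d$:
\begin{equation}
\pi(u^*-d)-\pi^*>\pi^*-\pi(u^*+d).
\label{e:asymmetry}\end{equation}
Proposition~\ref{r:counterexample} shows that \eqref{e:asymmetry} can fail for small $d$. We now find exactly how large $d$ must be for it to hold with every matching function.

Fix the FERU $u^*$ and the matching elasticity at the FERU, $\eta^*$. Let $b=\eta^*/(1-\eta^*)$ and
\begin{equation}
w_0(u)=\frac{u^*}{b+u^*}\left[\frac{(1-u)u^*}{u(1-u^*)}\right]^b,\qquad z_0(u)=\frac{b}{u}\cdot\frac{w_0(u)}{1-w_0(u)}.
\label{e:z0}\end{equation}
The function $z_0$ is the ratio $z$ in the Cobb-Douglas economy with the same $u^*$ and $\eta^*$. It is defined for $u>\bar u_0$, where $w_0(\bar u_0)=1$. Let $d^*\in(0,u^*-\bar u_0)$ solve
\begin{equation}
(1-u^*+d)\left[z_0(u^*-d)-1\right]=1-u^*-d.
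\label{e:threshold}\end{equation}
The solution exists and is unique, because the left side rises from 0 to infinity on the interval while the right side falls from $1-u^*$.

\begin{proposition}\label{r:asymmetry}
Consider an economy with an admissible matching function, FERU $u^*$, and $\eta(\theta^*)=\eta^*$.
\begin{enumerate}
\item[(a)] The asymmetry \eqref{e:asymmetry} holds for every $d\ge d^*$ such that $u^*\pm d\in(\bar u,1)$.
\item[(b)] For every $d\in(0,d^*)$, there is an admissible matching function, with the same $\kappa$, $\lambda$, $\theta^*$, $u^*$, and $\eta^*$, for which $u^*\pm d\in(\bar u,1)$ and \eqref{e:asymmetry} is strictly reversed.
\item[(c)] The threshold satisfies $d^*<(1-2^{\eta^*-1})\,u^*$.
\end{enumerate}
\end{proposition}

The proof, in appendix~\ref{a:general}, combines two bounds. Below the FERU, no admissible function yields less inflation than the Cobb-Douglas. Above the FERU, inflation cannot fall short of the target by more than $\Omega(1-u)$. With $\eta^*=0.47$ and $u^*=4.5\%$, the threshold is about 1.3 percentage points, and the bound in (c) is about 1.4.

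\section{Implications for monetary policy}\label{s:policy}

Equation \eqref{e:pc} holds the real interest rate fixed. This section lets the rate move, either by decision of the central bank or because the zero lower bound binds.

\subsection{Changes in the interest rate}

Let $a>0$ be the taste for consumption. In \citet[section~6]{MS26}, aggregate demand equals aggregate supply when $(1+\tau)y=[(\delta-r)a]^2$, so that $y/(\delta-r)=a\sqrt c$. When $r$ varies and $a$ is fixed, the economy therefore moves along the curve $\pi=P$, where
\begin{equation}
P=\pi^*+\frac{a}{\delta\varphi}\sqrt{c}\,(z-1).
\label{e:p}\end{equation}

\begin{proposition}\label{r:policy}
If an admissible matching function satisfies \eqref{e:regular}, then for all feasible $(\kappa,\lambda)$, $P$ is strictly convex in $u$ on $(\bar u,1)$.
\end{proposition}

Appendix~\ref{a:policy} contains the proof. With families 1--4, each further reduction in unemployment thus costs more inflation than the previous one, whether it comes from private demand or from a rate cut.

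\subsection{Zero lower bound}

At the zero lower bound, tightness and inflation obey the following system \citep[appendix~B]{MS26}:
\begin{equation}
\dot\theta=R(\theta)\left[Q(\theta)-\pi\right],\qquad \dot\pi=\delta\left[\pi-P(\theta)\right],
\label{e:system}\end{equation}
where $Q=\sqrt{(1+\tau)y}/a-\delta$ and $R=2\theta/[(1-\eta)u+\eta\tau]$. The bound binds when $Q(\theta^*)>\pi^*$. \citet{MS26} show that an equilibrium with $\theta<\theta^*$ then exists, and that it is unique if $\varphi$ is large enough. Under \eqref{e:regular}, the restriction on $\varphi$ is unnecessary.

\begin{proposition}\label{r:zlb}
Suppose that an admissible matching function satisfies \eqref{e:regular}, that $(\kappa,\lambda)$ is feasible, and that $Q(\theta^*)>\pi^*$. For every $\varphi>0$, system \eqref{e:system} has exactly one equilibrium with $\theta\in(0,\theta^*]$, and this equilibrium is a source.
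\end{proposition}

Appendix~\ref{a:policy} contains the proof. It also shows that the result cannot be extended beyond $\theta^*$: when $\varphi$ is small, the system has another equilibrium, with an inefficiently tight labor market and inflation above target.

\section{Conclusion}\label{s:conclusion}

This paper characterizes the matching functions under which the Beveridgean Phillips curve is convex. The deciding property is the convexity of the MRS between jobseekers and vacancies. Standard matching functions have it, so the prediction of \citet{MS26} extends well beyond the symmetric Cobb-Douglas case. But it does not follow from the convexity of the Beveridge curve. Without it, the asymmetry between booms and slumps is guaranteed only for unemployment gaps of at least $d^*$.

The results also suggest what to measure. At a given FERU and matching elasticity, the matching function affects the slope of the Phillips curve through the elasticity of substitution. It affects the curvature also through the response of that elasticity to tightness. Estimates of these two objects would test the model's explanation for convexity on labor market data alone.

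\newpage
\appendix

\section{Curvature of the Phillips curve}\label{a:convexity}

This appendix proves lemma~\ref{r:curvature}, proposition~\ref{r:main}, and equation \eqref{e:tightness}.

\subsection{Proof of lemma~\ref{r:curvature}}

By \eqref{e:flows}, the elasticity of $n$ with respect to $\theta$ is $(1-\eta)u$, and that of $1+\tau$ is $\eta\tau$. We work with the operator
\[
\D=n\frac{d}{dn}=\frac{\theta}{(1-\eta)u}\cdot\frac{d}{d\theta}.
\]

First, we differentiate $z$. The definitions of $z$, $s$, and $E$ give
\begin{equation}
\D\log(1+\tau)=z,\qquad \D\log M=E.
\label{e:basic}\end{equation}
Since $nz=\kappa M(1+\tau)$, it follows that
\begin{equation}
\D z=z(E+z-1).
\label{e:dz}\end{equation}

Second, we differentiate $E$. From \eqref{e:mrs}, $M'=-ff''/(f')^2$, and from \eqref{e:rho}, $M'=\eta/[s(1-\eta)]$. Hence
\begin{equation}
\frac{\theta f''}{f'}=-(1-\eta)M'=-\frac{\eta}{s},\qquad \frac{\theta M''}{M'}=\frac{\rho}{s}.
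\label{e:elasticities}\end{equation}
Because $n'=f'u^2/\lambda$, we have $dM/dn=\lambda M'/(f'u^2)>0$. Using \eqref{e:elasticities} and $\D\log u=-n/u$,
\begin{equation}
\D\log\frac{dM}{dn}=E(\rho+\eta)+\frac{2n}{u}=W.
\label{e:w}\end{equation}
As $E=(n/M)\,dM/dn$, we get $\D\log E=1+W-E$. Together with \eqref{e:dz}, this yields
\begin{equation}
\D(zE)=zE(W+z).
\label{e:dze}\end{equation}

Third, we differentiate the Phillips curve. By \eqref{e:dz},
\[
\frac{d}{dn}\left[n(z-1)\right]=z-1+\D z=zE+z^2-1,
\]
which is \eqref{e:slope} since $dn=-du$. By \eqref{e:dz} and \eqref{e:dze},
\[
n\frac{d^2}{dn^2}\left[n(z-1)\right]=zE(W+z)+2z^2(E+z-1)=z\left[E(W+3z)+2z(z-1)\right],
\]
which is \eqref{e:curvature}.

Finally, $v/n=\lambda/q$ along the Beveridge curve, so
\[
n\frac{dv}{dn}-v=v\,\D\log\frac vn=\theta u\cdot\frac{\eta}{(1-\eta)u}=M.
\]
Differentiating gives $n\,d^2v/dn^2=dM/dn$. Equation \eqref{e:w} then completes the proof.

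\subsection{Proof of proposition~\ref{r:main}}

Fix $\lambda$ and a tightness $\theta_0>0$. As $\kappa$ spans $(0,q(\theta_0)/\lambda)$, the pair $(\kappa,\lambda)$ is feasible, $\theta_0<\bar\theta$, and $z(\theta_0)$ takes every value in $(0,\infty)$. Meanwhile $u$, $E$, and $W$ at $\theta_0$ do not change.

\paragraph{Part (b).} The condition says that $W\ge0$ everywhere. By lemma~\ref{r:curvature}, this is equivalent to the stated property of the Beveridge curve. If $W\ge0$, the bracket in \eqref{e:curvature} is at least $z(3E-2)+2z^2$, which is positive since $E>1$. If instead $W(\theta_0)<0$, the bracket at $\theta_0$ tends to $EW<0$ as $\kappa\to0$. So for small $\kappa$ the curve is strictly concave around $u(\theta_0)$.

\paragraph{Part (a).} If $\rho\ge-\eta$, the condition in (b) holds for every $\lambda$. If $\rho+\eta<0$ at $\theta_0$, the condition in (b) fails at $\theta_0$ for large $\lambda$, because $1-u(\theta_0)\to0$ as $\lambda\to\infty$. By \eqref{e:elasticities}, the elasticity of $dM/df=M'/f'$ with respect to $\theta$ is $(\rho+\eta)/s$. Thus $\rho\ge-\eta$ everywhere if and only if $M$ is convex in $f$.

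\paragraph{Part (c).} We have $W+3=E[\rho+\eta+s(1-\eta)(2+u)]$, so the condition says that $W\ge-3$ everywhere. If it holds, then on $(\bar u,u^*)$, where $z>1$, the bracket in \eqref{e:curvature} is at least $(z-1)(3E+2z)>0$. If $W(\theta_0)<-3$, choose $\kappa$ so that $z(\theta_0)=1$. Then $\theta^*=\theta_0$ and the bracket equals $E(W+3)<0$, so the curve is strictly concave on both sides of $u^*$, close to it.

\paragraph{Part (d).} Differentiating \eqref{e:pcm} with respect to tightness gives
\begin{equation}
\frac1\Omega\cdot\frac{d\pi}{d\theta}=\kappa(1+\tau)\left[M'+\eta\tau\frac{M}{\theta}\right]-n'.
\label{e:dtheta}\end{equation}
The functions $\tau$, $\eta$, and $M/\theta$ are positive and nondecreasing, and $n'=f'u^2/\lambda$ is strictly decreasing. If $M$ is convex, $M'$ is positive and nondecreasing too, so \eqref{e:dtheta} is strictly increasing. Conversely, suppose that inflation is weakly convex in $\theta$ for all feasible parameters. Set $\kappa=1$ and let $\lambda\to0$. Then $\bar\theta\to\infty$, and $(\pi-\pi^*)/\Omega\to M-1$ pointwise by \eqref{e:pcm}. A pointwise limit of convex functions is convex, so $M$ is convex.

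\paragraph{Monotonicity.} Under (a), (b), or (d), $d\pi/du$ is strictly increasing on $(\bar u,1)$. Inflation equals $\pi^*$ at $u^*$, and by \eqref{e:pc} it tends to $\pi^*$ as $u\to1$. So $d\pi/du$ changes sign exactly once, at some $u^\circ\in(u^*,1)$.

\subsection{Proof of equation \eqref{e:tightness}}

Since $\eta\tau=z(1-\eta)u$ and $n'=n(1-\eta)u/\theta$, the right side of \eqref{e:dtheta} equals $\kappa(1+\tau)M'+(z^2-1)n'$. At $\theta^*$, the first term equals $n/(\theta s)$, and its elasticity is $\eta\tau+\rho/s=(1-\eta)u^*+\rho/s$. The second term is zero at $\theta^*$. There $\theta z'=1/s$ by \eqref{e:dz}, so $\theta$ times the derivative of the second term is $2n'/s=2(1-\eta)u^*\cdot n/(\theta s)$. Adding the two contributions gives \eqref{e:tightness}.

\section{Standard matching functions}\label{a:standard}

This appendix proves proposition~\ref{r:standard}. Because $\eta/(1-\eta)=M/\theta$, a smooth $f$ with $f'>0$ is admissible as soon as $M/\theta$ is positive and nondecreasing. Once $\rho\ge0$ is established, convexity follows from parts (a) and (d) of proposition~\ref{r:main}.

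\subsection{Cobb-Douglas and CES functions}

Here $M=[\sigma/(1-\sigma)]\theta^{1/s}$, with $s=1$ in the Cobb-Douglas case. So $M/\theta$ is nondecreasing, and $\rho=1-s$ satisfies \eqref{e:regular}.

\subsection{Urn-ball functions}

Define $\zeta(t)=1/t-1/(e^t-1)>0$ for $t>0$. With $x=t/2$,
\[
\zeta(t)=\frac12-\frac12\left(\coth x-\frac1x\right),\qquad -t\zeta'(t)=\frac{1}{2x}\left(1-\frac{x^2}{\sinh^2x}\right).
\]
We have $\tanh x\le x\le\sinh x$. This gives $\zeta\le1/2$, and also $0\le1-x^2/\sinh^2x\le\tanh^2x\le x$. Hence $0\le-t\zeta'(t)\le1/2$.

In family 3, $M=1/(e^t-1-t)$ with $t=1/\theta$, so $s=\zeta(t)$ and $\theta s'=-t\zeta'(t)$. In family 4, $M=e^\theta-1-\theta$, so $s=\zeta(\theta)$ and $\theta s'\le0$. In both cases $0<s\le1/2$ and $\theta s'\le1/2$. The functions are therefore admissible, and $\rho=1-s-\theta s'\ge1/2-s\ge0$.

\subsection{Multiple applications}

Let $F(x)=1-G(1-x)$ for $x\in(0,1)$, so that $f=\mu F(p)$. The proof has two steps.

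First, we show that $1/F'$ is convex. For a negative binomial distribution, $G(1-x)=(1+\beta x)^{-\alpha}$ with $\alpha,\beta>0$. Then $1/F'$ is proportional to $(1+\beta x)^{\alpha+1}$, which is convex.

For a log-concave distribution $(g_j)$, we must show that $G'G'''\le2(G'')^2$ at every $t\in(0,1)$. Let $X$ have probabilities $\xi_j=(j+1)g_{j+1}t^j/G'(t)$ for $j\ge0$. The required inequality is then $\mathbb E[X(X-1)]\le2(\mathbb EX)^2$. It follows from a classical argument in reliability theory \citep{BP75}, which we include.

The sequence $(\xi_j)$ is log-concave, as a product of log-concave sequences. Let $T_j=\Pr(X\ge j)$. On the support of $X$, the ratio $T_j/\xi_j=\sum_{i\ge0}\xi_{j+i}/\xi_j$ is nonincreasing in $j$. Therefore $T_{j+1}/T_j$ is nonincreasing as long as $T_j>0$, which implies $T_{i+j}\le T_iT_j$. Summing,
\[
\tfrac12\,\mathbb E[X(X-1)]=\sum_{i,j\ge1}T_{i+j}\le\Big(\sum_{i\ge1}T_i\Big)^2=(\mathbb EX)^2.
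\]

Second, we show that $M$ is convex. Let $N(x)=F(x)/F'(x)-x$, which tends to 0 as $x\to0$. Its derivative is $N'=F\cdot(1/F')'$. Both factors are nonnegative and nondecreasing, because $F$ is increasing and concave and $1/F'$ is convex. So $N'(x)$ and $N(x)/x$ are nonnegative and nondecreasing.

Let $M_p=p/p'-\theta$. The function $p$ is a rescaling of family 3, so $M_p$ is positive, increasing, and convex, and $M_p'=-pp''/(p')^2$. The chain rule gives
\[
M=M_p+\frac{N(p)}{p'},\qquad M'=M_p'\left[1+\frac{N(p)}{p}\right]+N'(p).
\]
Every factor in $M'$ is nonnegative and nondecreasing in $\theta$, so $M$ is convex and $\rho\ge0$. As $\theta\to0$, we have $M_p\to0$, $p\to0$, and $p'\to1/\nu$, so $M\to0$. Hence $M/\theta$ is positive and nondecreasing, and the function is admissible.

\section{Concavity and asymmetry}\label{a:general}

This appendix proves propositions~\ref{r:counterexample} and~\ref{r:asymmetry}.

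\subsection{Proof of proposition~\ref{r:counterexample}}

With $x=3\theta^\gamma$, the matching elasticity is
\[
\eta=\frac12-\frac1\gamma+\frac{4}{3\gamma}\cdot\frac{x}{1+x}.
\]
It is increasing and lies between $1/2-1/\gamma$ and $1/2+1/(3\gamma)$, so the function is admissible.

At $\theta=1$, we have $f=q=\mu=24\lambda$ and $\eta=1/2$. Then $u=1/25$ and $\tau=\kappa/(24-\kappa)=1/25$, so $z=1$. Hence $\theta^*=1$ and $u^*=4\%$.

Write $\ell=\log\theta$. At $\theta=1$,
\[
\frac{d\eta}{d\ell}=\frac43\cdot\frac{x}{(1+x)^2}=\frac14,\qquad \frac{d^2\eta}{d\ell^2}=\frac{4\gamma}{3}\cdot\frac{x(1-x)}{(1+x)^3}=-\frac\gamma8.
\]
Recall that $1/s=1+(d\eta/d\ell)/[\eta(1-\eta)]$, and note that $\eta(1-\eta)$ has zero derivative where $\eta=1/2$. We obtain $s=1/2$ and $d(1/s)/d\ell=-\gamma/2$. So $\theta s'=\gamma/8$ and $\rho=1/2-\gamma/8$. The bracket in \eqref{e:feru} equals $1.51-\gamma/8$, which is negative for $\gamma\ge13$.

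\subsection{Proof of proposition~\ref{r:asymmetry}}

Let $w=\kappa\lambda/q=\tau/(1+\tau)$. At the FERU, $\tau=u^*/b$, so $w=w_0(u^*)$. The elasticity of $w$ with respect to $f/\lambda=(1-u)/u$ is $\eta/(1-\eta)$, which is at least $b$ when $u\le u^*$. Therefore
\begin{equation}
w\ge w_0(u)\quad\text{and}\quad z\ge z_0(u)\qquad\text{on }(\bar u,u^*].
\label{e:comparison}\end{equation}
In particular $\bar u\ge\bar u_0$. All three are equalities if $\eta=\eta^*$ for $\theta\ge\theta^*$.

\paragraph{Part (a).} For $d\ge d^*$, equations \eqref{e:threshold} and \eqref{e:comparison} give $\pi(u^*-d)-\pi^*\ge\Omega(1-u^*-d)$. Since $z>0$, equation \eqref{e:pc} gives $\pi^*-\pi(u^*+d)<\Omega(1-u^*-d)$.

\paragraph{Part (b).} For $\epsilon\in(0,\eta^*)$, take a smooth nondecreasing function $\eta_\epsilon$ that equals $\epsilon$ for $\theta\le(1-\epsilon)\theta^*$ and $\eta^*$ for $\theta\ge\theta^*$. Define
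\[
f_\epsilon(\theta)=f(\theta^*)\exp\left(\int_{\theta^*}^{\theta}\frac{1-\eta_\epsilon(x)}{x}\,dx\right).
\]
This job-finding rate is admissible, and it leaves $\theta^*$, $u^*$, and $\eta^*$ unchanged. Because $d<d^*$ and \eqref{e:comparison} holds with equality, $u^*-d>\bar u$, and $\pi(u^*-d)-\pi^*$ is a number below $\Omega(1-u^*-d)$ that does not depend on $\epsilon$. Also $u^*+d<1$, since both sides of \eqref{e:threshold} are positive at $d^*$.

Next, $f_\epsilon((1-\epsilon)\theta^*)\ge(1-\epsilon)f(\theta^*)$. So for small $\epsilon$, the unemployment rate $u^*+d$ is reached at a tightness below $(1-\epsilon)\theta^*$. There $z\le[\epsilon/(1-\epsilon)]\,\tau(\theta^*)/u^*$, which tends to 0 with $\epsilon$. Hence $\pi^*-\pi(u^*+d)\to\Omega(1-u^*-d)$, and \eqref{e:asymmetry} is strictly reversed for small $\epsilon$.

\paragraph{Part (c).} For $u\in(\bar u_0,u^*]$, definition \eqref{e:z0} gives
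\[
z_0(u)\ge\frac{u^*}{u}\cdot\frac{w_0(u)}{w_0(u^*)}\ge\left(\frac{u^*}{u}\right)^{1+b}.
\]
Equation \eqref{e:threshold} implies $z_0(u^*-d^*)<2$. Since $1+b=1/(1-\eta^*)$, we conclude that $u^*-d^*>2^{\eta^*-1}u^*$.

\section{Monetary policy and the zero lower bound}\label{a:policy}

This appendix proves propositions~\ref{r:policy} and~\ref{r:zlb}.

\subsection{Preliminary result}

Condition \eqref{e:regular} gives $\rho+\eta>0$. Since $s\le1$, it also gives $\rho+\eta\ge1/2-s(1-\eta)$. Substituting into \eqref{e:w} and using $Es(1-\eta)=1/u$, we find $W\ge E/2+1/u-2$. Hence
\begin{equation}
W>0\qquad\text{and}\qquad W>E/2-1.
\label{e:wbounds}\end{equation}
We also use $\D\log c=1-z$, which follows from \eqref{e:basic}.

\subsection{Proof of proposition~\ref{r:policy}}

Let $H=\sqrt c\,(z-1)$. By \eqref{e:dz}, $\D H=\sqrt c\,[zE+(z^2-1)/2]$. Applying $\D$ again and using \eqref{e:dze},
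\[
n^2\frac{d^2H}{dn^2}=\D^2H-\D H=\sqrt c\left[zE\left(W+\frac{3z-1}{2}\right)+\frac{(z-1)^2(3z+1)}{4}\right].
\]
If $z\ge1/3$ or $E\ge3$, the first term in the bracket is positive by \eqref{e:wbounds}, and the second is nonnegative.

Suppose instead that $z<1/3$ and $E<3$. The first term exceeds $-1/8$, because $W>0$ and $z(3z-1)/2\ge-1/24$. The second term is concave on $[0,1/3]$, with endpoint values $1/4$ and $2/9$, so it is at least $2/9$. The bracket is again positive. Thus $H$ and $P$ are strictly convex in $n$, and hence in $u$.

\subsection{Proof of proposition~\ref{r:zlb}}

Let $Y=\sqrt{(1+\tau)y}$, so that $\sqrt c=Y/(1+\tau)$ and $\D\log Y=(1+z)/2$. The equilibria are the zeros of
\[
\Phi=\frac{Q-P}{Y}=\frac1a+\frac{a}{\delta\varphi}\cdot\frac{1-z}{1+\tau}-\frac{\delta+\pi^*}{Y}.
\]
We have $\Phi\to-\infty$ as $\theta\to0$, and $\Phi(\theta^*)>0$ by assumption. So $\Phi$ has a zero in $(0,\theta^*)$.

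By \eqref{e:basic} and \eqref{e:dz}, $\D[(1-z)/(1+\tau)]=-zE/(1+\tau)$. Therefore
\[
\D\Phi=\frac{1+z}{2Y}\left[\delta+\pi^*-\frac{2a}{\delta\varphi}K\right],\qquad K=\frac{zE\sqrt c}{1+z}.
\]
On $(0,\theta^*)$, we have $z/(1+z)<1/2$. Equations \eqref{e:dz}, \eqref{e:dze}, and \eqref{e:wbounds} then give
\[
\D\log K=W+\frac{1+z}{2}-\frac{z(E+z-1)}{1+z}>W+1-\frac E2>0.
\]
So if $\Phi'\le0$ at some point of $(0,\theta^*)$, then $\Phi'<0$ from there up to $\theta^*$. This cannot happen at a zero of $\Phi$, because $\Phi(\theta^*)>0$. Thus $\Phi'>0$ at every zero in $(0,\theta^*)$, and the zero is unique.

At this zero, $Q'-P'=Y\Phi'>0$. As computed by \citet[appendix~B]{MS26}, the Jacobian of \eqref{e:system} has trace $\delta+RQ'$ and determinant $\delta R(Q'-P')$. Both are positive, since $R>0$ and $Q'>0$, so the equilibrium is a source.

Finally, $z/(1+\tau)=\kappa M/n$ by \eqref{e:pcm}. As $\theta\to\bar\theta$, $\Phi$ therefore tends to $1/a-a\kappa M(\bar\theta)/[\delta\varphi\,n(\bar\theta)]$. This limit is negative for small $\varphi$, in which case $\Phi$ has another zero in $(\theta^*,\bar\theta)$.

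\end{document}
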